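\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An Elementary Proof of\\ Green-Lazarsfeld's Gonality Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Green-Lazarsfeld's gonality conjecture, which was
established by Aprodu \cite{Ap2} for generic curves of odd genus, and by Ein
and Lazarsfeld \cite{EL} in general. The proof applies to every smooth curve.
Apart from linear algebra, it uses only the Riemann-Roch theorem, and the fact
that a homogeneous polynomial system with more unknowns than equations has a
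non-zero solution.
\end{abstract}

\section{Introduction.}

Throughout, $C$ is a smooth connected complex projective curve of genus $g$ and
gonality $d$. Given two divisors $A$ and $L$ on $C$, put $V=H^0(L)$. The Koszul
cohomology group $K_{p,1}(C,A,L)$ is the middle cohomology of
\begin{equation}
\label{eq: koszul}
\bigwedge^{p+1}V\otimes H^0(A)\longrightarrow
\bigwedge^{p}V\otimes H^0(A+L)\longrightarrow
\bigwedge^{p-1}V\otimes H^0(A+2L).
\end{equation}
For $A=0$ it is written $K_{p,1}(C,L)$, and it records the linear syzygies of
$C$ in the embedding given by a very ample $L$.

A pencil of degree $d$ produces non-zero classes in $K_{h^0(L)-d-1,1}(C,L)$ once
$\deg L$ is large, by a theorem of Green and Lazarsfeld \cite[Appendix]{Gr1}.
Their gonality conjecture \cite[Conjecture 3.7]{GL} asserts that the linear
syzygies end there: $K_{h^0(L)-d,1}(C,L)=0$ whenever $\deg L$ is large enough.
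We give a new proof of this statement.

\begin{thm}
\label{thm: main}
There is an integer $N$, depending only on $g$ and $d$, such that
$$
K_{p,1}(C,L)=0\quad\mbox{whenever}\quad \deg L\geq N
\ \mbox{ and }\ p\geq h^0(L)-d.
$$
Thus the gonality conjecture is true for every curve, and in particular for a
generic curve of odd genus.
\end{thm}

For generic curves of odd genus, the conjecture is the main theorem of Aprodu's
paper \cite{Ap2}, which followed the work of Aprodu and Voisin \cite{AV}. His
proof places a curve on a $K3$ surface, and depends on the theorems of Voisin
\cite{Vo} and Hirschowitz-Ramanan \cite{HR} on Green's conjecture. For arbitrary
curves, the conjecture was proved by Ein and Lazarsfeld \cite{EL}, whose argument
is the simplest earlier one known to us. They apply Green's duality theorem, use
Voisin's description of Koszul cycles by tautological bundles on a symmetric
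product of $C$, and conclude by Fujita's vanishing theorem on that variety.
Linear bounds for $N$ were later found by Rathmann \cite{Ra} (see
\cite[Section 3]{LLP} for another short proof), by Farkas and Kemeny \cite{FK}
for generic curves of each gonality, and in sharp form by Niu and Park \cite{NP}.

The proof below uses none of these results, and takes place in the function
field of $C$. We show that every class in $K_{h^0(L)-d,1}(C,L)$ is killed by
projection from \emph{some} effective divisor, because finding this divisor
amounts to solving homogeneous equations in many unknowns
(Lemma \ref{lemma: zero}). On the other hand, an induction shows that projection
from \emph{any} point is injective (Lemma \ref{lemma: point}). Hence the class
is zero.

Projection of syzygies goes back to Green \cite[1.b]{Gr2} and Ehbauer \cite{Eh}.
The closest precedent for our method is Aprodu's paper \cite{Ap1}, where
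projection from a general point is used to carry a known vanishing from $L$ to
$L+x$. Lemmas \ref{lemma: restriction} and \ref{lemma: point} are twisted
variants of \cite[(3.2)]{Ap1} and of the exact sequence in
\cite[Section 2]{Ap1}, and we prove them from scratch. The idea of allowing an
auxiliary twist comes from \cite[Theorem B]{EL}, whose case $B=K_C-A$
corresponds under duality to Theorem \ref{thm: twisted}. What appears to be new
is Lemma \ref{lemma: zero}, a count of equations in the manner of Tsen's
theorem, together with the induction it makes possible. In Section 3 we write
down the Green-Lazarsfeld class in the same language, to show that the induction
cannot go further.

\bigskip

\noindent
{\em Notation and conventions.}

\medskip

\noindent
We represent line bundles by divisors, and view $H^0(D)$ as the subspace of
$\CC(C)$ consisting of $0$ and the functions $f$ with $\dv(f)+D\geq 0$. Thus
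$H^0(D')\subset H^0(D)$ for $D'\leq D$. By the definition of gonality,
$H^0(A)=\CC$ if $A$ is effective and $\deg A<d$. We quote two textbook facts
\cite[IV.1.3, IV.3.2, I.7.2]{Ha}.
\begin{enumerate}
\item[(a)] One has $h^0(D)\geq \deg D+1-g$. If $\deg D\geq 2g$, then equality
holds and $\OO_C(D)$ is globally generated.
\item[(b)] Any $e$ complex homogeneous polynomials of positive degree in more
than $e$ variables have a common zero other than the origin.
\end{enumerate}

It is convenient to index (\ref{eq: koszul}) from the other end, so we set
$$
\KK^n(A,L)=K_{h^0(L)-n,1}(C,A,L).
$$
For a basis $(e_j)$ of $V$, the Koszul differential is
$\sum_j\iota(e_j^*)\otimes e_j$, where $\iota$ denotes contraction. A generator
of $\det V$ identifies $\bigwedge^{h^0(L)-n}V$ with $\bigwedge^nV^*$, and turns
$\iota(e_j^*)$ into exterior multiplication by $e_j^*$, up to a sign independent
of $j$. The terms of (\ref{eq: koszul}) thereby become spaces of \emph{forms} on
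$V$, that is, of alternating $\CC$-multilinear maps, and the differential becomes
$$
(\delta\varphi)(v_0,\dots,v_n)=
\sum_{i=0}^n(-1)^i\,v_i\,\varphi(v_0,\dots,\widehat{v_i},\dots,v_n),
$$
with products taken in $\CC(C)$. An \emph{$n$-cocycle for $(A,L)$} is an
$n$-form $\varphi$ on $H^0(L)$, with values in $H^0(A+L)$, such that
$\delta\varphi=0$. It is a \emph{coboundary} if $\varphi=\delta\psi$ for an
$(n-1)$-form $\psi$ with values in $H^0(A)$. Then $\KK^n(A,L)$ is the space of
$n$-cocycles modulo coboundaries. Explicitly, $\delta\varphi=0$ means that
\begin{equation}
\label{eq: cocycle}
t\,\varphi(v_1,\dots,v_n)=
\sum_{i=1}^n(-1)^{i-1}\,v_i\,\varphi(t,v_1,\dots,\widehat{v_i},\dots,v_n)
\end{equation}
for all $t,v_1,\dots,v_n\in H^0(L)$.

\section{Proof of Theorem \ref{thm: main}.}

We prove the following statement by induction on $n$.

\begin{thm}
\label{thm: twisted}
For each $1\leq n\leq d$ there is an integer $N_n\geq 2g$, depending only on
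$g$, $d$ and $n$, such that $\KK^n(A,L)=0$ whenever $A$ is effective,
$\deg A\leq d-n$ and $\deg L\geq N_n$.
\end{thm}

Theorem \ref{thm: main} is the case $A=0$, with $N=\max N_n$. (The values
$p\geq h^0(L)$ correspond to $n\leq 0$, where there are no non-zero cocycles.)
The induction rests on three Lemmas, each of which is read off from
(\ref{eq: cocycle}).

\begin{lemma}
\label{lemma: restriction}
Let $\varphi$ be an $n$-cocycle for $(A,L)$, with $n\geq1$ and $\deg L\geq 2g$.
For any $L'\leq L$, the restriction of $\varphi$ to $H^0(L')$ is an $n$-cocycle
for $(A,L')$. If $n=1$, then $\varphi$ is a coboundary.
\end{lemma}

\begin{proof}
Given $y\in C$, choose $t\in H^0(L)$ generating $\OO_C(L)$ at $y$. The functions
$\varphi(t,\dots)/t$ are then sections of $\OO_C(A)$ near $y$. If all the $v_i$
lie in $H^0(L')$, dividing (\ref{eq: cocycle}) by $t$ shows that
$\varphi(v_1,\dots,v_n)$ is a section of $\OO_C(A+L')$ near $y$. As $y$ is
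arbitrary, this proves the first claim.

For $n=1$, (\ref{eq: cocycle}) says that the function $a=\varphi(t)/t$ does not
depend on $t\neq 0$. It is therefore a section of $\OO_C(A)$ near every point,
and $\varphi=\delta a$.
\end{proof}

The main step is to make one of these restrictions vanish.

\begin{lemma}
\label{lemma: zero}
Let $\varphi$ be an $n$-cocycle for $(A,L)$, where $n\geq 2$ and $A$ is
effective of degree less than $d$. Let $m\geq 2g$ be an integer, and assume
\begin{equation}
\label{eq: bound}
\deg L\geq m+g+(m+d)\binom{m+1}{n}.
\end{equation}
Then $\varphi$ restricts to zero on $H^0(L')$, for some divisor $L'\leq L$ of
degree $m$.
\end{lemma}

\begin{proof}
Fix a divisor $M$ of degree $m$, and a non-zero $t\in H^0(L)$. Every non-zero
$s\in H^0(L-M)$ gives a divisor $L_s=M-\dv(s)\leq L$ of degree $m$, with
$$
H^0(L_s)=s\,H^0(M),\qquad H^0(A+L_s)=s\,H^0(A+M).
$$
For $u_1,\dots,u_n\in H^0(M)$, we put $v_i=su_i$ in (\ref{eq: cocycle}) and
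divide by $st$:
$$
\frac{\varphi(su_1,\dots,su_n)}{s}=
\sum_{i=1}^n(-1)^{i-1}\,\frac{u_i}{t}\,
\varphi(t,su_1,\dots,\widehat{su_i},\dots,su_n).
$$
By Lemma \ref{lemma: restriction}, the left-hand side lies in $H^0(A+M)$, a
space independent of $s$, of dimension at most $m+d$. The right-hand side is a
homogeneous polynomial function of $s$, of degree $n-1\geq 1$. Taking
coordinates in $H^0(A+M)$, we see that the condition
$\varphi(su_1,\dots,su_n)=0$ amounts to at most $m+d$ homogeneous equations of
degree $n-1$ in $s$.

Let $\{u_1,\dots,u_n\}$ run through the $n$-element subsets of a basis of
$H^0(M)$. Since $h^0(M)\leq m+1$, we obtain at most $(m+d)\binom{m+1}{n}$
equations in all. By (a) and (\ref{eq: bound}), the number $h^0(L-M)$ of
unknowns is larger. By (b) there is a solution $s\neq 0$, and we take $L'=L_s$.
\end{proof}

We return from $L'$ to $L$ one point at a time. This is where the gonality
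enters.

\begin{lemma}
\label{lemma: point}
Let $\varphi$ be an $n$-cocycle for $(A,L)$, where $n\geq 2$, $\deg L\geq 2g$,
and $A$ is effective of degree at most $d-2$. Let $x\in C$ be a point with
$\KK^{n-1}(A+x,L-x)=0$. If the restriction of $\varphi$ to $H^0(L-x)$ is a
coboundary, then so is $\varphi$.
\end{lemma}

\begin{proof}
Write $H^0(L)=W\oplus\CC t$, with $W=H^0(L-x)$. Every form on $W$ extends to
$H^0(L)$, so after subtracting a coboundary we may assume $\varphi|_W=0$.
Consider the $(n-1)$-form $\varphi'=\varphi(t,\dots)$ on $W$. Its values lie in
$$
H^0(A+L)=H^0\bigl((A+x)+(L-x)\bigr),
$$
and (\ref{eq: cocycle}) gives $\delta\varphi'=t\,\varphi|_W=0$. Thus $\varphi'$
is an $(n-1)$-cocycle for $(A+x,L-x)$. By hypothesis $\varphi'=\delta\psi'$,
where $\psi'$ is an $(n-2)$-form on $W$ with values in $H^0(A+x)$. Since
$\deg(A+x)<d$, we have $H^0(A+x)=\CC=H^0(A)$.

Define an $(n-1)$-form $\psi$ on $H^0(L)$, with values in $H^0(A)$, by
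$\psi|_W=0$ and $\psi(t,\dots)|_W=-\psi'$. Then $\delta\psi$ and $\varphi$ both
vanish on $W$, and
$$
(\delta\psi)(t,w_1,\dots,w_{n-1})=(\delta\psi')(w_1,\dots,w_{n-1})
=\varphi(t,w_1,\dots,w_{n-1})
$$
for all $w_i\in W$. Hence $\varphi=\delta\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: twisted}]
By Lemma \ref{lemma: restriction}, we can take $N_1=2g$. For $2\leq n\leq d$,
put $m=N_{n-1}$ and let $N_n$ be the right-hand side of (\ref{eq: bound}). Let
$\varphi$ be an $n$-cocycle for $(A,L)$, with $A$ and $L$ as in the statement.

By Lemma \ref{lemma: zero}, $\varphi$ restricts to zero on $H^0(L_0)$ for some
$L_0\leq L$ of degree $N_{n-1}$. Write $L=L_0+x_1+\dots+x_r$, repetitions being
allowed, and put $L_j=L_0+x_1+\dots+x_j$. The restriction $\varphi_j$ of
$\varphi$ to $H^0(L_j)$ is a cocycle for $(A,L_j)$, by Lemma
\ref{lemma: restriction}. Since $\deg(A+x_j)\leq d-(n-1)$ and
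$\deg L_{j-1}\geq N_{n-1}$, the induction hypothesis gives
$$
\KK^{n-1}(A+x_j,L_{j-1})=0\qquad (1\leq j\leq r).
$$
By Lemma \ref{lemma: point}, if $\varphi_{j-1}$ is a coboundary, then so is
$\varphi_j$. As $\varphi_0=0$, it follows that $\varphi=\varphi_r$ is a
coboundary. This proves Theorem \ref{thm: twisted}, and with it Theorem
\ref{thm: main}.
\end{proof}

\begin{rmk}
The proof is valid, without change, over an algebraically closed field of any
characteristic.
\end{rmk}

\begin{rmk}
The integer $N$ obtained in this way is explicit, but very large. This suffices
for the conjecture as formulated in \cite{GL} and \cite{Ap2}. We do not recover
its effective refinements, such as the bound $3g+1$ noted in a remark of
\cite{Ap2} for generic curves of odd genus, or the bound $2g+d$ of \cite{NP}.
\end{rmk}

\section{Why does the induction stop at the gonality?}

To reach $n=d+1$, we would have to apply Lemma \ref{lemma: point} with divisors
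$A+x$ of degree $d$, and $H^0(A+x)$ could then contain a non-constant function.
Such a function does produce a non-zero class. This is a special case of the
nonvanishing theorem of Green and Lazarsfeld \cite[Appendix]{Gr1}. It is not
needed for Theorem \ref{thm: main}, but it shows that the range of $p$ there is
optimal, and it is quickly checked with forms.

\begin{prop}
If $\deg L\geq 2g+2d$, then $K_{h^0(L)-d-1,1}(C,L)\neq 0$.
\end{prop}

\begin{proof}
Choose $f\in\CC(C)$ of degree $d$ whose polar divisor $D=x_1+\dots+x_d$ is
reduced. Move $L$ in its linear equivalence class so that its support avoids
$D$, and define a scalar $d$-form on $H^0(L)$ by
$\psi(v_1,\dots,v_d)=\det\bigl(v_i(x_j)\bigr)$. The function
$(\delta\psi)(v_0,\dots,v_d)$ is the determinant with rows
$\bigl(v_i,v_i(x_1),\dots,v_i(x_d)\bigr)$, so it vanishes at each $x_j$.
Consequently $\varphi=f\,\delta\psi$ has values in $H^0(L)$. As
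$\delta\varphi=f\,\delta\delta\psi=0$, it is a $(d+1)$-cocycle for $(0,L)$.

By (a), we can choose $v_1,\dots,v_d\in H^0(L)$ such that
$\bigl(v_i(x_j)\bigr)$ is the identity matrix, and a non-zero
$v_0\in H^0(L-2D)$. Then $\varphi(v_0,\dots,v_d)=fv_0$. If $\varphi$ were a
coboundary, we would have $fv_0=c_0v_0+\dots+c_dv_d$ with $c_i\in\CC$.
Evaluation at $x_j$ gives $c_j=0$ for $j\geq 1$. Hence $f=c_0$ is constant, a
contradiction.
\end{proof}

\end{document}
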